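\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GF}{GF}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}{Fact}[section]
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
{\Large\bf Symmetric Squares, Tensor Products,\\[3pt]
and Representability of Matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
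We prove that a matroid is representable over a field if and only if its
abstract symmetric square can be iterated indefinitely. We also classify
the minor-closed classes containing \(U_{2,3}\) that are closed under
matroid products. Such a class is closed under direct sums and symmetric
squares exactly when it consists of all matroids representable over one
field. If it is closed under tensor products, it consists of all matroids
representable over one division ring. The tensor product can be chosen
naturally only for the binary and the ternary matroids. Finally, deciding
whether a matroid of bounded rank has a tensor product with \(U_{2,3}\) is
NP-complete, and so is deciding whether it has a symmetric square.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Let \(M,N\) be finite matroids. A \emph{tensor product} of \(M\) and \(N\)
is a matroid \(P\) on \(E(M)\times E(N)\) satisfying
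\[
 r_P(X\times Y)=r_M(X)\,r_N(Y)
 \qquad(X\subseteq E(M),\ Y\subseteq E(N)).
\]
A \emph{symmetric square} of \(M\) is a matroid \(S\) of rank
\(\binom{r(M)+1}{2}\) on the unordered pairs \(ef=fe\) of elements of
\(M\), with \(e=f\) allowed, that has two further properties. If \(e\) is
a nonloop, then \(f\mapsto ef\) is an isomorphism from \(M\) onto a
restriction of \(S\). If \(e\) is a loop, then every \(ef\) is a loop.
These notions go back to Lov\'asz \cite{lovasz-flats}, Mason \cite{mason},
and Las Vergnas \cite{las-vergnas}. Both products can be formed from
representations over a field, although neither definition mentions one.
We ask how much linear algebra can be recovered from the products alone.

A \emph{\(k\)-fold iterated symmetric square} of \(M\) is the last term of
a sequence \(M=P_0,P_1,\ldots,P_k\) in which each term is a symmetric
square of the preceding one. A class \(\cC\) is \emph{closed under tensor
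products} if any two members have some tensor product in \(\cC\). Closure
under symmetric squares is defined in the same way. A \emph{natural tensor
product} on \(\cC\) chooses a tensor product \(M*N\in\cC\) for all
\(M,N\in\cC\), so that embeddings \(M'\to M\) and \(N'\to N\) induce an
embedding \(M'*N'\to M*N\). Here an embedding is an isomorphism onto a
restriction. We write \(\Rep(D)\) for the class of matroids representable
over a division ring \(D\). Two matrices over \(D\) are \emph{commuting}
if every entry of one commutes with every entry of the other.

\begin{maintheorem}
Let \(M\) be a matroid, and let \(\cC\) be a minor-closed class of matroids
containing \(U_{2,3}\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item \(M\) is representable over some field if and only if it has a
\(k\)-fold iterated symmetric square for every \(k\).
\item \(\cC\) is closed under direct sums and symmetric squares if and
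only if \(\cC=\Rep(\F)\) for some field \(\F\).
\item \(\cC\) is closed under tensor products if and only if
\(\cC=\Rep(D)\) for some division ring \(D\) over which any two members of
\(\cC\) have commuting representations.
\item \(\cC\) has a natural tensor product if and only if it is the class
of binary matroids or the class of ternary matroids. The product is then
unique, and is given by Kronecker products over \(\GF(2)\) or \(\GF(3)\),
respectively.
\end{enumerate}
\end{maintheorem}

Part~(i) requires no connectivity hypothesis. It suffices to test one value
of \(k\), computable from \(|E(M)|\); see Corollary~\ref{cor:computable}.
The division ring in part~(iii) cannot always be taken commutative; see
Example~\ref{ex:weyl}. We also determine the complexity of a single
product. For every fixed representable matroid with a \(U_{2,3}\)-minor,
it is NP-complete to decide whether a given matroid of rank \(20\) has a
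tensor product with it (Theorem~\ref{thm:np}). Thus the existence of tensor
products has no good characterization unless \(\mathrm{NP}=\mathrm{coNP}\).

Las Vergnas \cite{las-vergnas} found that the V\'amos matroid and
\(U_{2,3}\) have no tensor product. B\'erczi, Geh\'er, Imolay, Lov\'asz,
Maga, and Schwarcz \cite{coupling} derived Ingleton's inequality from the
existence of a product with \(U_{2,3}\), and Padr\'o \cite{padro} related
such products to common information. The closest earlier result is due to
B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o, and Schwarcz \cite{skew}.
They proved that a connected matroid is representable over a division ring
exactly when its tensor product with \(U_{2,3}\) can be iterated
indefinitely. We use their theorem as Fact~\ref{fact:skew}. It detects
division rings but cannot detect commutativity, and supplying commutativity
is the main point of parts~(i) and~(ii). They also proved that every
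rank-three matroid has a tensor product with every uniform matroid.

Symmetric powers of matroids govern which Bergman fans arise from tropical
ideals \cite{draisma-rincon,anderson}, and for uniform matroids they are
dual to rigidity matroids \cite{brakensiek,jackson-tanigawa}. Those works
concern powers of a fixed matroid, whereas we iterate the square. Fu, Ma,
and Wang \cite{fu-ma-wang} studied the Kronecker product of binary
matroids, which is independent of the representations, and determined when
it is regular, graphic, or cographic. Part~(iv) shows that the binary
product and its ternary analogue are the only operations of this kind on a
minor-closed class containing \(U_{2,3}\). Parts~(ii) and~(iii) are in the
spirit of the classification of varieties of geometries by Kahn and Kung
\cite{kahn-kung}.

The proof of the Main Theorem has three ingredients. First, a tensor
product represented over a division ring is a Kronecker product of two
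commuting matrices. Second, in a symmetric square the two factors can be
exchanged along a path on a \(2\)-sphere. This forces the two matrices to
be equal, so their entries generate a field. Third, Kronecker products with
\(U_{2,3}\) produce as minors all matroids representable over the division
ring generated by a given representation.

Section~\ref{sec:preliminaries} fixes notation and records basic
properties. Section~\ref{sec:tools} establishes the three ingredients and
states the construction used for NP-hardness.
Section~\ref{sec:classification} proves the Main Theorem and its
consequences. Section~\ref{sec:hardness} carries out the construction.

\section{Preliminaries and basic properties}\label{sec:preliminaries}
Matroids are finite, classes are closed under isomorphism, and our
terminology is that of Oxley \cite{oxley}. We put \([n]=\{1,\ldots,n\}\).
Two sets \(X,Y\) in a matroid are \emph{skew} if they are disjoint and
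\(r(X\cup Y)=r(X)+r(Y)\).

Vectors over a division ring are columns, with scalars acting on the right,
and \(M[A]\) denotes the column matroid of \(A\). Two representations are
\emph{equivalent} if they differ by a change of basis and nonzero column
scalings. The Kronecker product \(A\otimes C\) has entry \(a_{ie}c_{jf}\)
in row \((i,j)\) and column \((e,f)\). Throughout,
\[
 \Delta=\begin{bmatrix}1&0&1\\0&1&1\end{bmatrix},
\]
which represents \(U_{2,3}\) over every division ring.

\subsection{Tensor products}
Suppose that \(D_1,D_2\) are division subrings of \(D\) that commute
elementwise. For matrices \(A,A'\) over \(D_1\) and \(C,C'\) over \(D_2\),
we have \((A\otimes C)(A'\otimes C')=AA'\otimes CC'\). Hence equivalences
of \(A\) over \(D_1\) and of \(C\) over \(D_2\) induce an equivalence of
\(A\otimes C\). Reducing submatrices to diagonal form also shows that
\(M[A\otimes C]\) is a tensor product of \(M[A]\) and \(M[C]\).

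In any tensor product, the fibre over a nonloop of one factor is a copy of
the other factor. It follows that a tensor product of connected matroids of
positive rank is connected. We shall use the following known results.

\begin{fact}[{\cite[Proposition~2.7]{anderson}}]\label{fact:minors}
If \(M',N'\) are minors of \(M,N\), then every tensor product of \(M\) and
\(N\) has a minor that is a tensor product of \(M'\) and \(N'\).
\end{fact}

\begin{fact}[{\cite{las-vergnas}}]\label{fact:fibres}
A matroid on \(E(M)\times E(N)\) is a tensor product if and only if it has
rank \(r(M)r(N)\) and the defining rank identity holds whenever \(X\) or
\(Y\) is a singleton.
\end{fact}

\begin{fact}[{\cite[Theorem~1.1]{skew}}]\label{fact:skew}
A connected matroid \(Q\) is representable over a division ring if and only
if, for every \(k\), there is a sequence \(Q=Q_0,Q_1,\ldots,Q_k\) in which
\(Q_{j+1}\) is a tensor product of \(Q_j\) and \(U_{2,3}\) for all \(j<k\).
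\end{fact}

\begin{fact}[{\cite{brylawski-lucas}}]\label{fact:unique}
For \(q\in\{2,3\}\), any two \(\GF(q)\)-representations of a matroid are
equivalent.
\end{fact}

\subsection{Symmetric squares}
If vectors \(v_e\) represent \(M\) over a field, then the products
\(v_ev_f\) in the symmetric algebra represent a symmetric square of \(M\).
For \(X,Y\subseteq E(M)\), write \(XY=\{xy:x\in X,\ y\in Y\}\). The
properties below are largely known \cite{draisma-rincon,anderson}; we
include the short proof.

\begin{lemma}\label{lem:squares}
Let \(S\) be a symmetric square of \(M\), and put \(E=E(M)\).
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If \(B\) is a basis of \(X\subseteq E\), then \(BB\) is a basis of
\(XX\).
\item If \(X,Y\) are skew, then \(S|XY\) is a tensor product of \(M|X\) and
\(M|Y\).
\item Every minor of \(M\) has a symmetric square that is a minor of \(S\).
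\item If \(\{e,f\}\) is an independent pair, then \(S\) has a minor
isomorphic to \(M/e\oplus M/f\).
\end{enumerate}
\end{lemma}
\begin{proof}
If \(B\) spans \(X\) and \(B'\) spans \(Y\), then \(BB'\) spans \(XB'\),
which spans \(XY\). When \(B\) is a basis of \(M\), the spanning set \(BB\)
has \(r(S)\) elements and is therefore a basis. Since independent sets
extend to bases, this proves~(i). For~(ii), bases of \(X'\subseteq X\) and
\(Y'\subseteq Y\) are disjoint and have an independent union. Their product
is thus a basis of \(X'Y'\).

Put \(r=r(M)\). For an independent pair \(\{e,f\}\), part~(i) gives
\(r_S(eE\cup fE)=2r-1\). The sets \(eE\) and \(fE\) have rank \(r\) and
meet in \(ef\). Contracting \(ef\) makes them skew, which proves~(iv).

For~(iii), deletion is covered by~(i), and contracting a loop is a
deletion. Let \(e\) be a nonloop. The matroid \(S/eE\) has rank
\(\binom r2\). If \(f\in\cl(e)\), then \(fx\in\cl(ex)\) for every \(x\), so
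\(fx\) becomes a loop. Otherwise the restriction of \(S/eE\) to \(f(E-e)\)
is a quotient of \(M/e\) of rank \((2r-1)-r=r-1\), and so equals \(M/e\).
Thus \(S/eE\) is a symmetric square of \(M/e\).
\end{proof}

\section{Reduction to Kronecker products and constructions}\label{sec:tools}

\subsection{A normal form}
Let \(M\) be connected and of positive rank. For a basis \(B\), the
\emph{fundamental graph} has vertex set \(E(M)\), and joins \(i\in B\) to
\(e\notin B\) when \(i\) lies in the fundamental circuit of \(e\). This
graph is connected. A \emph{marking} of \(M\) consists of a basis \(B\), a
root \(o\in B\), and a spanning tree \(T\) of the fundamental graph. A
representation \(A=(a_{ie})\), with rows indexed by \(B\), is
\emph{normalized} if its columns in \(B\) form the identity matrix and
\(a_{ie}=1\) for every edge \(ie\) of \(T\). We always mark \(U_{2,3}\) so
that \(\Delta\) is its only normalized representation.

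Over fields, related descriptions were given by Tyomkyn \cite{tyomkyn} for
uniform factors and in \cite{integral} for regular factors. We need
arbitrary connected factors and noncommutative scalars.

\begin{lemma}\label{lem:normal}
Let \(M,N\) be connected matroids of positive rank, with markings
\((B,o,T)\) and \((B',o',T')\). Let vectors \(p_{e,f}\) represent a tensor
product of \(M\) and \(N\) over \(D\), and let \(w\) be a nonzero multiple
of \(p_{o,o'}\). There is a unique rescaling of the vectors such that
\(p_{o,o'}=w\) and their coordinate matrix in the basis indexed by
\(B\times B'\) has the form \(A\otimes C\), with \(A,C\) normalized
representations of \(M,N\). The matrices \(A\) and \(C\) are commuting.
\end{lemma}
\begin{proof}
The set \(B\times B'\) is a basis of the product. Expanding within fibres,
write
\[
 p_{e,f}=\sum_{i\in B}p_{i,f}\,a^f_{ie}\quad(e\notin B),\qquad
 p_{e,f}=\sum_{j\in B'}p_{e,j}\,c^e_{jf}\quad(f\notin B').
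\]
The nonzero coefficients correspond to the edges of the two fundamental
graphs. For \(e\notin B\) and \(f\notin B'\), computing the coefficient of
\(p_{i,j}\) in \(p_{e,f}\) in two ways gives
\begin{equation}\label{eq:square}
 c^i_{jf}\,a^f_{ie}=a^j_{ie}\,c^e_{jf}.
\end{equation}
Starting from \(p_{o,o'}=w\), scale the vectors \(p_{e,o'}\) along \(T\) so
that \(a^{o'}=1\) on \(T\). Then, for each \(e\), scale the vectors
\(p_{e,f}\) along \(T'\) so that \(c^e=1\) on \(T'\). These scalings are
forced by the conclusion, which proves uniqueness.

For an edge \(jf\) of \(T'\), equation~\eqref{eq:square} now reads
\(a^f_{ie}=a^j_{ie}\). Hence \(a^f\) does not depend on \(f\), and it
equals \(1\) on \(T\). Applying \eqref{eq:square} to the edges of \(T\)
shows that \(c^e\) does not depend on \(e\). Finally, \eqref{eq:square}
says that the entries of the two resulting matrices commute.
\end{proof}

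We call \((A,C)\) the \emph{normal form at \(w\)}. By uniqueness, the
normal form at \(w\lambda\) is
\((\lambda^{-1}A\lambda,\lambda^{-1}C\lambda)\).

\subsection{Symmetric squares force commutativity}
\begin{proposition}\label{prop:commutative}
Let \(Q\) be a connected matroid of positive rank, and let \(R\) be a
tensor product of \(Q\) and \(M(K_5)\). If some symmetric square of \(R\)
is representable over a division ring \(D\), then \(Q\) is representable
over a commutative subfield of \(D\).
\end{proposition}
\begin{proof}
Put \(E=E(Q)\), and fix a marking of \(Q\) with root \(o\). Represent
\(M(K_5)\) by the unit vectors \(g_s\), \(s\in[4]\), and the differences
\(g_{\{s,t\}}=g_s-g_t\), \(s<t\). We use the subscripts as labels. For
nonempty \(I\subsetneq[4]\), let \(G_I\) be the matrix with rows in \(I\)
formed by the vectors supported in \(I\), and let \(L_I\) be their label
set. Then \(M[G_I]\cong M(K_{|I|+1})\). Every representation of this
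matroid over a division ring is equivalent to \(G_I\). Indeed, for
\(|I|\le2\) the fundamental graph is a tree. For \(|I|=3\) it is a hexagon,
and the one entry off the tree is fixed by the circuit formed by the three
differences.

Fix a \(D\)-representation of a symmetric square of \(R\). For labels
\(\ell,m\), let \(\Lambda(\ell,m)=\Lambda(m,\ell)\) be the one-dimensional
space spanned by the vector of the pair \((o,\ell)(o,m)\). For distinct
\(s,t\in[4]\), the \emph{block} \((s,t)\) is the set
\((E\times\{s\})(E\times\{t\})\). By Lemma~\ref{lem:squares}(ii), it is a
tensor product of \(Q\) with itself. It therefore has a normal form at each
nonzero vector of \(\Lambda(s,t)\).

Consider the graph whose vertices are the twelve ordered pairs \((s,t)\) of
distinct elements of \([4]\), two pairs being adjacent when they agree in
one coordinate. This is the graph of the cuboctahedron with vertices
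\(g_s-g_t\). Its fourteen faces are the sets \(I\times J\), where \((I,J)\)
is an ordered partition of \([4]\) into nonempty parts.

To the edge from \((s,t)\) to \((s',t)\) we attach the isomorphism
\(\Lambda(s,t)\to\Lambda(s',t)\) that sends \(w\) to the unique \(w'\) with
\[
 w-w'\in\Lambda(\{s,s'\},t).
\]
It is well defined because these three spaces are distinct and coplanar.
Edges that change the second coordinate are treated in the same way.
Reversing an edge inverts its isomorphism. Call a family of nonzero vectors
\(w_{st}\in\Lambda(s,t)\), indexed by a set of vertices, \emph{parallel} if
it is preserved by the isomorphisms on all edges within that set.

\smallskip\noindent\emph{Claim.} Each face \(I\times J\) carries a parallel
family, and the normal form of the block \((s,t)\) at \(w_{st}\) is the
same for all \((s,t)\in I\times J\).

\smallskip
The sets \(E\times L_I\) and \(E\times L_J\) are skew in \(R\), and the
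restrictions of \(R\) to them are connected. By
Lemmas~\ref{lem:squares}(ii) and~\ref{lem:normal}, the representation of
\((E\times L_I)(E\times L_J)\) is equivalent to \(X\otimes Y\). Here \(X\)
and \(Y\) represent those two restrictions over commuting division subrings
\(D_1\) and \(D_2\). Now \(M[X]\) is itself a tensor product of \(Q\) and
\(M[G_I]\). Applying Lemma~\ref{lem:normal} over \(D_1\) shows that \(X\)
is equivalent to \(A\otimes G_I\), for a normalized representation \(A\) of
\(Q\). Likewise, \(Y\) is equivalent over \(D_2\) to \(C\otimes G_J\).

After rescaling, the vectors of \((E\times L_I)(E\times L_J)\) therefore
satisfy the same linear relations as the columns of
\(A\otimes G_I\otimes C\otimes G_J\). Let \(w_{st}\) be the rescaled vector
of \((o,s)(o,t)\). The relations \(g_s-g_{s'}=\pm g_{\{s,s'\}}\) show that
this family is parallel. The normal form of each block at \(w_{st}\) is
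\((A,C)\). This proves the claim.

\smallskip
By the claim, the composite of the isomorphisms around each face is the
identity. The sphere is simply connected, so there is a parallel family
\((w_{st})\) on all twelve vertices. It is unique up to a common right
scalar. On each face it is a scalar multiple of the family in the claim.
Hence the normal form of the block \((s,t)\) at \(w_{st}\) is a pair
\((A,C)\) independent of \((s,t)\).

Since \(\Lambda(\ell,m)=\Lambda(m,\ell)\), the family \(w'_{st}=w_{ts}\) is
also parallel. Thus there is one scalar \(\lambda\) with
\(w_{ts}=w_{st}\lambda\) for all \((s,t)\). Applying this twice gives
\(\lambda^2=1\), so \(\lambda=\pm1\). The block \((t,s)\) is the block
\((s,t)\) with its factors interchanged, so its normal form at \(w_{st}\)
is \((C,A)\). Its normal form at \(w_{ts}=\pm w_{st}\) is \((A,C)\).
Therefore \(A=C\). As \(A\) and \(C\) are commuting, the entries of \(A\)
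generate a commutative subfield of \(D\).
\end{proof}

\subsection{A universal construction}
The next proposition is a von Staudt construction performed by contraction.
For the prime field, compare \cite[Theorem~1.2]{skew}.

\begin{proposition}\label{prop:universal}
Let \(A\) be a normalized representation of a connected matroid of positive
rank, and suppose that its entries generate the division ring \(D\). Then
every member of \(\Rep(D)\) is isomorphic to a minor of
\(M[A\otimes\Delta^{\otimes k}]\) for some \(k\).
\end{proposition}
\begin{proof}
Let \(v_e\in V=D^B\) be the columns of \(A\). Write \(v^{(s)}\) for the
copy of \(v\) in the \(s\)-th summand of \(V^k\). Let \(N_k\) be the
matroid of the vectors
\[
 v(e,I)=\sum_{s\in I}v_e^{(s)},\qquad \varnothing\ne I\subseteq[k].
\]
We call \(e\) the \emph{type} and \(I\) the \emph{support} of \(v(e,I)\).
The rows of \(\Delta^{\otimes k}\) are indexed by \(\{1,2\}^k\). Keep the
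\(k\) rows whose index contains exactly one \(2\). On these rows, the
column with factor \((1,1)^{\mathsf T}\) in the positions of \(I\) and
\((1,0)^{\mathsf T}\) elsewhere is the indicator vector of \(I\). The
corresponding deletion of rows from \(A\otimes\Delta^{\otimes k}\) is a
contraction of unit columns. Thus \(N_k\) is a minor of
\(M[A\otimes\Delta^{\otimes k}]\), and it suffices to work with \(N_k\).

A \emph{frame} is an integer \(k\) together with a set of elements of
\(N_k\) to be contracted. Its \emph{space} \(W\) is the quotient of \(V^k\)
by their span. An \emph{enlargement} adds summands and contracted elements
in such a way that the induced map between the spaces is an isomorphism. A
vector of \(W\) is \emph{attainable} if, in some enlargement, it is the
image of some \(v(e,I)\). Two enlargements can be combined by keeping their
new summands disjoint.

Suppose that \(y\) is the image of \(v(e,I)\) and that \(a_{ie}\ne0\). Add
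a summand \(t\). Contract \(v(i',\{t\})\) for all \(i'\in B-i\), and
contract \(v(e,I\cup\{t\})\). This is an enlargement, in which
\begin{equation}\label{eq:move}
 v(f,\{t\})\ \text{has image}\ -y\,a_{ie}^{-1}a_{if}
 \quad\text{for every }f.
\end{equation}
The element \(v(f,\{t\})\) is not contracted if \(a_{if}\ne0\). Taking
\(f=e\) changes the sign of \(y\). Using an edge of the tree \(T\) changes
the type to an adjacent one, again up to sign. Hence every attainable
vector is, in a suitable enlargement, the image of an uncontracted element
of any prescribed type, supported on a new summand. Two elements of equal
type with disjoint supports have an element of \(N_k\) as their sum. So the
attainable vectors form an additive group.

Let \(D'\) be the set of \(d\in D\) such that, in every frame, \(yd\) is
attainable whenever \(y\) is. This is a subring. It contains the entries of
\(A\), by \eqref{eq:move} with \(e=i\). We show that it contains the
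inverse of each nonzero \(d\in D'\). Start with the frame in which \(k=1\)
and all elements of \(B-o\) are contracted. Its space is a line \(wD\).
Enlarge it so that \(w\) and \(wd\) are images of elements of type \(o\).
Given any other frame and a vector \(y\) that is the image of an element of
type \(o\), take the direct sum of the two frames. Then contract the sum of
the elements with images \(y\) and \(wd\). The result is an enlargement of
the given frame in which \(w=-yd^{-1}\). Hence \(d^{-1}\in D'\), and
\(D'=D\).

Finally, take \(m\ge1\) summands and contract \(B-o\) in each. The space is
\(D^m\), its unit vectors are attainable, and so all its vectors are
attainable. The columns of any matrix over \(D\) with \(m\) rows are
therefore the images of distinct uncontracted elements in a common
enlargement.
\end{proof}

\subsection{A construction from hypergraphs}
A hypergraph is \emph{\(2\)-colourable} if its vertices can be coloured
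with \(0\) and \(1\) so that no edge is monochromatic. The following
proposition is proved in Section~\ref{sec:hardness}.

\begin{proposition}\label{prop:hardness}
From a \(3\)-uniform hypergraph \(H\), one can compute in polynomial time
the bases of a rank-\(20\) matroid \(N_H\) with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If \(H\) is \(2\)-colourable, then \(N_H\) is representable over
every infinite field.
\item If \(N_H\) has a tensor product with \(U_{2,3}\), then \(H\) is
\(2\)-colourable.
\end{enumerate}
\end{proposition}

\section{Classification theorems}\label{sec:classification}

\subsection{Classes closed under tensor products}
In this subsection, \(\cC\) is minor-closed, contains \(U_{2,3}\), and is
closed under tensor products. We use the compactness theorem of first-order
logic. Note that representability of a fixed matroid is expressed by a
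sentence in the language of rings.

\begin{lemma}\label{lem:local}
Every connected \(Q\in\cC\) of positive rank is representable over a
division ring \(D_Q\) with \(\Rep(D_Q)\subseteq\cC\).
\end{lemma}
\begin{proof}
Choose \(Q=Q_0,Q_1,\ldots\) in \(\cC\), with \(Q_{k+1}\) a tensor product
of \(Q_k\) and \(U_{2,3}\). Each \(Q_k\) is connected, and so is
representable over a division ring by Fact~\ref{fact:skew}. Fix a marking
of \(Q\). Applying Lemma~\ref{lem:normal} a total of \(k\) times gives
\(Q_k=M[A\otimes\Delta^{\otimes k}]\) for a normalized representation \(A\)
of \(Q\). For \(j\le k\), the matroid \(M[A\otimes\Delta^{\otimes j}]\) is
isomorphic to a restriction of \(Q_k\), and so lies in \(\cC\).

For each \(j\), the condition \(M[A\otimes\Delta^{\otimes j}]\in\cC\) is a
first-order condition on the entries of \(A\), because only finitely many
matroids have the relevant ground set. By compactness, one normalized
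representation \(A\) of \(Q\) satisfies all these conditions. Let \(D_Q\)
be generated by its entries, and apply Proposition~\ref{prop:universal}.
\end{proof}

\begin{theorem}\label{thm:classes}
There is a division ring \(D\) with \(\cC=\Rep(D)\), and any two members of
\(\cC\) have commuting representations over \(D\). If \(\cC\) is also
closed under symmetric squares, then \(\cC=\Rep(\F)\) for some field
\(\F\).
\end{theorem}
\begin{proof}
Given finitely many members of \(\cC\), let \(Q\in\cC\) be an iterated
tensor product of \(U_{2,3}\) and all their connected components of
positive rank. Then \(Q\) is connected and contains each of these
components as a restriction. Thus the given members are representable over
every division ring over which \(Q\) is. We say that \(Q\) \emph{dominates}
them.

Consider the axioms for division rings, together with the sentences
``\(M\) is representable'' for \(M\in\cC\) and ``\(M\) is not
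representable'' for \(M\notin\cC\). Any finite subset of this theory holds
in \(D_Q\), for a suitable dominating \(Q\). By compactness the theory has
a model \(D\), and then \(\cC=\Rep(D)\).

Let \(M,N\in\cC\) be dominated by \(Q,Q'\), respectively. Some tensor
product of \(Q\) and \(Q'\) is representable over \(D\). By
Lemma~\ref{lem:normal}, \(Q\) and \(Q'\) are representable over commuting
division subrings of \(D\). Hence so are \(M\) and \(N\).

Now assume that \(\cC\) is closed under symmetric squares, and let
\(Q\in\cC\) be connected and of positive rank. The class \(\cC=\Rep(D)\)
contains \(M(K_5)\). It therefore contains a tensor product \(R\) of \(Q\)
and \(M(K_5)\), and a symmetric square of \(R\). By
Proposition~\ref{prop:commutative}, \(Q\) is representable over a field
\(\F_Q\subseteq D\), and \(\Rep(\F_Q)\subseteq\cC\). Repeat the compactness
argument with \(\F_Q\) in place of \(D_Q\), adding the commutative law to
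the theory.
\end{proof}

\subsection{The Main Theorem and its consequences}
\begin{proof}[Proof of the Main Theorem]
Part~(iii) follows from Theorem~\ref{thm:classes} and the Kronecker
construction.

For~(ii), the class \(\Rep(\F)\) is closed under direct sums and symmetric
squares. Conversely, suppose that \(\cC\) has these closure properties. By
Lemma~\ref{lem:squares}(ii), a symmetric square of \(M\oplus N\) has a
restriction that is a tensor product of \(M\) and \(N\). So \(\cC\) is
closed under tensor products, and Theorem~\ref{thm:classes} applies.

For~(i), necessity holds because a matroid representable over a field has a
symmetric square representable over that field. Suppose that \(M\) has a
\(k\)-fold iterated symmetric square for every \(k\). If \(M\) has no
\(U_{2,3}\)-minor, then all its circuits have size at most two, and it is
regular. Assume that it has such a minor. Every matroid has finitely many
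symmetric squares, so K\"onig's lemma gives an infinite sequence
\(M=P_0,P_1,\ldots\) of successive symmetric squares. Let \(\cC'\) be the
class of matroids isomorphic to a minor of some \(P_j\). It is closed under
symmetric squares by Lemma~\ref{lem:squares}(iii).

We check that \(\cC'\) is closed under direct sums. Each \(P_j\) embeds in
\(P_{j+1}\), so it is enough to show that \(P_j\oplus P_j\in\cC'\). Choose
an independent pair \(\{g,h\}\) in \(P_j\). By Lemma~\ref{lem:squares}(i),
the pair \(\{gg,hh\}\) is independent in \(P_{j+1}\), and \(gg\) is not
spanned by the copy \(hE(P_j)\) of \(P_j\). Hence \(P_j\) embeds in
\(P_{j+1}/gg\), and similarly in \(P_{j+1}/hh\). By
Lemma~\ref{lem:squares}(iv), \(P_j\oplus P_j\) is isomorphic to a minor of
\(P_{j+2}\). Part~(ii) now gives \(\cC'=\Rep(\F)\) for a field \(\F\), and
\(M\in\cC'\).

For~(iv), let \(q\in\{2,3\}\). By Fact~\ref{fact:unique}, the Kronecker
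product is a well-defined natural tensor product on \(\Rep(\GF(q))\). Any
tensor product of two members is the direct sum of its restrictions to the
products of their components, because the ranks of these restrictions add
up to its rank. If it is representable over \(\GF(q)\), then
Lemma~\ref{lem:normal} and Fact~\ref{fact:unique} identify it with the
Kronecker product. This proves uniqueness.

Conversely, suppose that \(\cC\) has a natural tensor product. By~(iii),
\(\cC=\Rep(D)\) for some \(D\), and we must show that \(|D|\le3\). Suppose
that \(t_1,\ldots,t_4\in D\) are distinct. Let \(R\in\cC\) be represented
by
\[
 x_i=(t_i,0,1)\quad(i\in[3]),\qquad
 y_i=(t_i,1,1)\quad(i\in[4]),\qquad c=(0,1,0).
\]
For \(j=3\) and \(j=4\), the restriction of \(R\) to
\(\{x_1,x_2,x_3,y_1,y_2,y_j\}\) consists of two disjoint three-point lines.
So replacing \(y_3\) by \(y_4\) is an isomorphism between these
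restrictions. By naturality, the two sets
\[
 Z_j=\bigl(\{x_1,y_1\}\times\{1\}\bigr)\cup
     \bigl(\{x_2,y_2\}\times\{2\}\bigr)\cup
     \bigl(\{x_3,y_j\}\times\{3\}\bigr)
\]
have equal rank in \(R*U_{2,3}\). Since \(c,x_i,y_i\) are collinear for
\(i\in[3]\), the set \(Z_3\) is spanned by the five elements
\((c,1),(c,2),(x_1,1),(x_2,2),(x_3,3)\). The set \(Z_4\) spans \((c,1)\)
and \((c,2)\), and hence \((c,3)\). As \(\{c,x_3,y_4\}\) is a basis of
\(R\), it spans \(E(R)\times\{3\}\). It then spans
\(\{x_1,y_1,x_2\}\times[3]\), which has rank six. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:computable}
There is a computable function \(k(n)\) such that an \(n\)-element matroid
is representable over a field if and only if it has a \(k(n)\)-fold
iterated symmetric square.
\end{corollary}
\begin{proof}
Representability over some field is decidable \cite[Section~6.8]{oxley}.
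For each nonrepresentable matroid on \([n]\), search exhaustively for a
\(k\) for which it has no \(k\)-fold iterated symmetric square. The search
ends by part~(i). Take the largest value found, or \(1\) if there is none.
\end{proof}

The proof gives no explicit bound on \(k(n)\). For the criterion in
Fact~\ref{fact:skew}, no computable bound exists \cite{skew}.

\begin{corollary}\label{cor:finite}
Let \(\cC\) be a minor-closed class that contains \(U_{2,3}\) but omits
some \(U_{2,n}\). Then \(\cC\) is closed under tensor products if and only
if \(\cC=\Rep(\GF(q))\) for some prime power \(q\).
\end{corollary}
\begin{proof}
The division ring in part~(iii) must be finite, and finite division rings
are fields. The converse is the Kronecker construction.
\end{proof}

\begin{example}\label{ex:weyl}
Let \(D_n\) be the division ring of fractions of the \(n\)-th Weyl algebra
over \(\mathbb Q\), and put \(D=\bigcup_nD_n\). Since \(D_{2n}\) contains
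two commuting copies of \(D_n\), the class \(\Rep(D)\) is closed under
tensor products. Pappus's theorem fails in the plane over \(D\), so this
class contains a matroid representable over no field. That matroid has
iterated tensor powers of all orders, but by part~(i) its symmetric square
can be iterated only finitely often.
\end{example}

\subsection{The complexity of a single product}
Input matroids are given by their lists of bases. In fixed rank, this is
polynomially equivalent to the other usual explicit encodings.

\begin{theorem}\label{thm:np}
Let \(M\) be a fixed matroid representable over a division ring.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item If \(M\) has no \(U_{2,3}\)-minor, then every matroid has a tensor
product with \(M\). Otherwise it is NP-complete to decide whether a matroid
of rank \(20\) has a tensor product with \(M\).
\item It is NP-complete to decide whether a matroid of rank \(22\) has a
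symmetric square.
\end{enumerate}
\end{theorem}
\begin{proof}
If \(M\) has no \(U_{2,3}\)-minor, then its simplification is free. A
tensor product of \(N\) with \(M\) is obtained from a direct sum of copies
of \(N\) by adding parallel elements and loops.

In both decision problems, the product has bounded rank and polynomially
many elements. Its list of bases is a certificate that can be checked in
polynomial time, using Fact~\ref{fact:fibres} in the first problem.

We reduce from \(2\)-colourability of \(3\)-uniform hypergraphs, which is
NP-complete \cite{lovasz-colouring}. Let \(M\) be represented over \(D\).
The division ring \(D(t)\), with \(t\) a central indeterminate, has
infinite centre. If \(H\) is \(2\)-colourable, then \(N_H\) is
representable over that centre by Proposition~\ref{prop:hardness}(i), and
so has a tensor product with \(M\). Moreover, \(N_H\oplus U_{2,3}\) is then
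representable over a field and has a symmetric square. Conversely, either
product yields a tensor product of \(N_H\) and \(U_{2,3}\), by
Fact~\ref{fact:minors} or Lemma~\ref{lem:squares}(ii).
Proposition~\ref{prop:hardness}(ii) then shows that \(H\) is
\(2\)-colourable.
\end{proof}

We have not tried to minimize the ranks.

\section{Proof of Proposition~\ref{prop:hardness}}\label{sec:hardness}
The matroid \(N_H\) will contain two flats that ought to meet in a line.
Its ranks record how this line meets certain flats, but hide how it meets
the others. A tensor product with \(U_{2,3}\) must supply the hidden
information, and this amounts to colouring \(H\).

\subsection{The rank function}
Let \(X\) consist of symbols \(\kappa_0,\kappa_1\) and \(x_{v,0},x_{v,1}\)
for \(v\in V(H)\). The following subsets \(I\) of \(X\), with the indicated
values \(h(I)\), are called \emph{constraints}:
\[
\begin{array}{lll}
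 I=\{\kappa_0,\kappa_1\},&h(I)=2;\\
 I=\{\kappa_c,x_{v,c}\},&h(I)=1&(v\in V(H),\ c\in\{0,1\});\\
 I=\{x_{v,0},x_{v,1}\},&h(I)=1&(v\in V(H));\\
 I=\{x_{v,c}:v\in e\},&h(I)=1&(e\in E(H),\ c\in\{0,1\}).
\end{array}
\]
For each constraint \(I\), take a set \(Y_I\) of six new symbols, and put
\(h(Y_I)=0\) and \(h(I\cup Y_I)=h(I)\). Call the sets \(Y_I\) and
\(I\cup Y_I\) \emph{large}. Call the subsets of \(X\) of size at most three
\emph{small}; the empty set is included. The family \(\cF\) of small and
large sets is closed under intersection.

Let \(\Omega=\cF\sqcup\{a,b\}\). For \(S\subseteq\Omega\), put
\(j=|S\cap\{a,b\}|\). If \(S\cap\cF\) is empty, let \(\rho(S)\) be
\(0,5,8\) for \(j=0,1,2\), respectively. Otherwise let \(F\) be the
intersection of the members of \(S\cap\cF\), and define
\begin{equation}\label{eq:rho}
 \rho(S)=\begin{cases}
 20-|F|,&j=0,\\
 20,&j\ge1\text{ and }F\text{ is small},\\
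 20-|F|+h(F)+3j,&j\ge1\text{ and }F\text{ is large}.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem:polymatroid}
The function \(\rho\) is monotone and submodular. If \(H\) is
\(2\)-colourable, then over every infinite field \(\F\) there are subspaces
\(V_s\), \(s\in\Omega\), with \(\rho(S)=\dim\sum_{s\in S}V_s\) for all
\(S\).
\end{lemma}
\begin{proof}
Let \(\chi:V(H)\to\{0,1\}\) be any colouring, and let \(u_0,u_1\) be a
basis of \(\F^2\). Put \(\varphi(\kappa_c)=u_c\) and
\(\varphi(x_{v,\chi(v)})=u_{\chi(v)}\), and let \(\varphi\) vanish on all
other symbols. For a large set \(F\), put \(h_\chi(F)=\rank\varphi(F)\).
This equals \(h(F)\), unless \(F\) comes from a monochromatic edge. Define
\(\rho_\chi\) as \(\rho\) was defined, with \(h_\chi\) in place of \(h\).

Assign to each symbol \(z\) the vector
\((\varphi(z),g_z)\in\F^2\oplus\F^{18}\), where any \(18\) of the vectors
\(g_z\) are independent. Let \(W_F\) be the span of the vectors assigned to
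\(F\in\cF\). Members of \(\cF\) have size at most nine, so
\(\dim W_F=|F|\) and \(W_F\cap W_{F'}=W_{F\cap F'}\). The intersection of
\(W_F\) with \(0\oplus\F^{18}\) has dimension \(|F|-\rank\varphi(F)\). This
is at most three for small \(F\) and at least six for large \(F\).

Choose general subspaces \(W_a,W_b\) of codimension three in
\(0\oplus\F^{18}\). Intersecting \(W_F\) with \(j\ge1\) of them gives
dimension zero if \(F\) is small, and \(|F|-h_\chi(F)-3j\) if \(F\) is
large. The annihilators \(V_s=W_s^\perp\) therefore represent
\(\rho_\chi\). If \(\chi\) is proper, then \(\rho_\chi=\rho\).

For arbitrary \(H\), a monotonicity or submodularity inequality involves at
most four values of \(\rho\), and each value depends on at most one
constraint. Any four edges of \(H\) can be properly coloured at once.
Indeed, a random colouring makes each edge monochromatic with probability
\(1/4\), and these events all contain the constant colourings. Thus the
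inequality for \(\rho\) is the same as the one for some \(\rho_\chi\), and
so it holds.
\end{proof}

Take disjoint \(20\)-element sets \(E_s\), \(s\in\Omega\). Put
\(E(S)=\bigcup_{s\in S}E_s\) and \(E=E(\Omega)\). Let \(N_H\) be the
matroid on \(E\) induced by \(\rho\) \cite{helgason}, with rank function
\[
 r(Z)=\min_{S\subseteq\Omega}\bigl(\rho(S)+|Z\setminus E(S)|\bigr).
\]
Since \(\rho\le20\), we have \(r(E(S))=\rho(S)\), and \(N_H\) has rank
\(20\). To compute the rank of a \(20\)-element set \(Z\), it suffices to
use those \(s\) for which \(E_s\) meets \(Z\). Hence the bases can be
listed in polynomial time.

\begin{proof}[Proof of Proposition~\ref{prop:hardness}\textup{(i)}]
Take the subspaces of Lemma~\ref{lem:polymatroid}, and represent \(E_s\) by
\(20\) general vectors of \(V_s\). By Rado's theorem, the resulting rank
function is \(r\).
\end{proof}

\subsection{Recovering a colouring}
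The auxiliary function \(q\) below is the usual device for extracting an
intersection from a tensor product with \(U_{2,3}\); see \cite{padro,skew}.

\begin{proof}[Proof of Proposition~\ref{prop:hardness}\textup{(ii)}]
Let \(P\) be a tensor product of \(N_H\) and \(U_{2,3}\), on
\(E\times[3]\). Any two of the fibres \(E\times\{i\}\) are skew, and any
two of \((z,1),(z,2),(z,3)\) span the third. For \(Z\subseteq E\), define
\[
 q(Z)=r_P\bigl((Z\times\{1\})\cup(E_a\times\{2\})\cup
 (E_b\times\{3\})\bigr)-8.
\]
This function is integer-valued, monotone, and submodular. It depends only
on \(\cl(Z)\), and \(q(\varnothing)=5+5-8=2\). By submodularity of \(r_P\),
the difference \(q(Z)-r(Z)\) does not increase when \(Z\) grows.

If \(Z\supseteq E_a\), then the set in the definition of \(q(Z)\) has the
same closure as \((Z\times\{1\})\cup((E_a\cup E_b)\times\{3\})\), which has
rank \(r(Z)+8\). The case \(Z\supseteq E_b\) is symmetric. Thus
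\begin{equation}\label{eq:contains}
 q(Z)=r(Z)\quad\text{whenever }Z\supseteq E_a\text{ or }Z\supseteq E_b.
\end{equation}

For \(F\in\cF\), put \(\eta(F)=q(E_F)-r(E_F)\). Since \(E_\varnothing\)
spans \(N_H\), we have \(\eta(\varnothing)=0\). If \(F\subseteq F'\), then
\(E_F\) spans \(E_{F'}\), so \(\eta(F)\le\eta(F')\). Moreover,
\begin{equation}\label{eq:eta}
 \eta(F)+\eta(F')\ge\eta(F\cap F')+\eta(F\cup F')
 \quad\text{whenever }F,F',F\cup F'\in\cF.
\end{equation}
To see this, note that \(\cl(E_F)\) and \(\cl(E_{F'})\) both contain
\(E_{F\cup F'}\), and that their union has the same closure as
\(E_{F\cap F'}\). Apply submodularity of \(q\) to these two flats, and
subtract the modular function \(r(E_F)=20-|F|\).

Let \(F\) be large. Submodularity of \(q\) gives
\[
 q(E_F\cup E_a)+q(\varnothing)-q(E_a)\ \le\ q(E_F)\ \le\
 q(E_F\cup E_a)+q(E_F\cup E_b)-q(E_F\cup E_a\cup E_b).
\]
By \eqref{eq:contains} and \eqref{eq:rho}, both bounds equal
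\(r(E_F)+h(F)\). Hence \(\eta(F)=h(F)\). For a constraint \(I\), we obtain
\[
 \eta(I)\le\eta(I\cup Y_I)\le\eta(I)+\eta(Y_I)=\eta(I),
\]
and therefore \(\eta(I)=h(I)\).

Call a symbol \(x\in X\) \emph{active} if \(\eta(\{x\})\ge1\). Suppose that
\(x_0=x_{v,0}\) and \(x_1=x_{v,1}\) are both active. Omitting set braces,
\eqref{eq:eta} gives
\[
 \eta(\kappa_0,x_1)\le\eta(\kappa_0,x_0,x_1)
 \le\eta(\kappa_0,x_0)+\eta(x_0,x_1)-\eta(x_0)\le1.
\]
A second application gives
\[
 \eta(\kappa_0,\kappa_1)\le\eta(\kappa_0,x_1,\kappa_1)
 \le\eta(\kappa_0,x_1)+\eta(x_1,\kappa_1)-\eta(x_1)\le1,
\]
contrary to \(\eta(\kappa_0,\kappa_1)=2\). So each vertex \(v\) has at most
one active symbol \(x_{v,c}\). Give \(v\) that colour \(c\), and colour the
remaining vertices arbitrarily.

For each edge \(e\) and each colour \(c\), we have
\(\eta(\{x_{v,c}:v\in e\})=1\). By \eqref{eq:eta} and integrality, one of
these three symbols is active. Every edge therefore contains both colours.
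\end{proof}

\end{document}
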